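\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Transitive graph limits and the gluing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy proved that the maximum entropy subgraph densities of a finite pair of random variables are log-limits of edge-transitive bipartite graphs. We extend this theorem to all test graphs, bipartite or not, to all uniform hypergraphs and to all joint distributions of finite mutual information. We also show that it survives small errors in the marginal constraints, with bounds independent of the size of the alphabet. This gives an intrinsic characterization: a parameter is a limit of edge-transitive graphs if and only if it is the limit of a sparse sequence in which densities are multiplicative, up to a factor $1+o(1)$, under gluing along vertices and edges. Szegedy asked whether it is enough to impose these gluing equations on the limit. We do not settle this question. We prove that the answer is yes on the coordinates given by weakly norming graphs, and that limits of edge-transitive graphs satisfy no further linear equation. As applications we determine which sparse random graphs have the same limit as a sequence of edge-transitive graphs, and we reduce a large family of domination exponents to edge-transitive hosts.
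\end{abstract}

\section{Introduction}

Subgraph densities of sparse graphs tend to zero, but the rates at which they do so carry a great deal of information. Log-convergence, introduced by Szegedy \cite{Sz}, records these rates. Let $t(H,G)$ be the homomorphism density of $H$ in $G$, let $P$ be the single edge, and put
$$d(H,G)=-\log t(H,G),\qquad h(H,G)=d(H,G)/d(P,G).$$
A sequence $G_n$ is log-convergent if $h(H,G_n)$ converges for every $H$. For bipartite graphs with labeled color classes the limits form a compact convex set $\cL$.

A joint distribution $X=(X_1,X_2)$ defines a similar parameter. Place a random variable on each vertex of $H$ so that every edge carries a copy of $X$, and let $d^*(H,X)$ be the least possible mutual information of such a system. Put $h^*(H,X)=d^*(H,X)/d^*(P,X)$. The main theorem of \cite{Sz} states that for finite $X$ there are edge-transitive bipartite graphs $G_n$ with $h(H,G_n)\to h^*(H,X)$ for every bipartite $H$. Hence the closure $\cL^*$ of the parameters $h^*(-,X)$ is also the closure of the edge-transitive graphs in $\cL$. It follows that the Sidorenko exponent $\sup_G h(H,G)$ can be computed on edge-transitive graphs. This exponent is now known to exceed $|E(H)|$ for some $H$ \cite{OAI}.

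Related reductions, to regular or biregular hosts, were obtained by Coregliano and Razborov \cite{CR} and by Zhao \cite{Zh2}, and the Cayley form of Szegedy's reduction is studied in \cite{Zh1}. Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison \cite{BFHL} showed that the finite projective planes, which are edge-transitive, have the same limit as a certain sparse random graph. We are not aware of a later extension of the theorem itself, or of any intrinsic description of $\cL^*$.

Our first result (Theorem \ref{thm-range}) removes the restrictions on $H$ and $X$. Test graphs may contain odd cycles, a case left open in \cite[Section 11]{Sz}. Pairs may be replaced by $k$-tuples, and the distribution need not be finite. The construction is the one in \cite{Sz}, supplemented by two approximation arguments.

The second result (Theorem \ref{thm-stable}) removes the need for exact marginals. It allows us to recognize limits of transitive graphs without referring to groups or to entropy. If $H_1\cup_vH_2$ and $H_1\cup_eH_2$ are obtained by identifying a vertex or an edge of $H_1$ with one of $H_2$, then every edge-transitive graph satisfies the {\bf gluing equations}
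\begin{equation}\label{glue}
t(H_1\cup_vH_2)=t(H_1)\,t(H_2),\qquad t(H_1\cup_eH_2)\,t(P)=t(H_1)\,t(H_2).
\end{equation}
The central result of the paper (Theorem \ref{thm-char}) is the following converse.

\medskip

{\it A parameter is a log-limit of edge-transitive graphs if and only if it is the log-limit of a sparse sequence that satisfies the gluing equations up to a factor $1+o(1)$.}

\medskip

In the limit the equations (\ref{glue}) become linear:
\begin{equation}\label{linglue}
W(H_1\cup_vH_2)=W(H_1)+W(H_2),\qquad W(H_1\cup_eH_2)=W(H_1)+W(H_2)-1.
\end{equation}
The strongest statement one could hope for is that every $W\in\cL$ satisfying (\ref{linglue}) lies in $\cL^*$. This is Question 1 of \cite{Sz}, and we neither prove nor disprove it. We obtain two partial answers. Every such $W$ agrees with an element of $\cL^*$ on all weakly norming graphs simultaneously (Theorem \ref{thm-norm}). Moreover, the list (\ref{linglue}) is complete: no other linear equation holds on $\cL^*$, apart from the trivial ones (Theorem \ref{thm-lin}).

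We give two applications. We determine exactly which of the quasi-random limits of \cite{Sz} are limits of edge-transitive graphs (Theorem \ref{thm-rand}). We also extend the reduction for the Sidorenko exponent to the ratios $\log t(H,G)/\log t(F,G)$, where $H$ is arbitrary and $F$ is any edge-transitive graph or hypergraph (Theorem \ref{thm-dom}).

\section{Homomorphisms and transitive hypergraphs}

We use one notation for graphs, bipartite graphs and hypergraphs. Fix $k\ge2$ and a list $c_1,\dots,c_k$ of colors, with repetitions allowed. Let $\Sigma$ be the group of permutations of $\{1,\dots,k\}$ that preserve the list. A {\bf hypergraph} $G$ consists of a non-empty finite class $V_c(G)$ for each color $c$ and a $\Sigma$-invariant set $E(G)\subseteq V_{c_1}(G)\times\dots\times V_{c_k}(G)$. Edges are thus ordered tuples, and homomorphisms preserve colors. We write $v_c(G)=|V_c(G)|$.

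For $k=2$ and $c_1\ne c_2$ this is the {\bf bipartite setting}. For $k=2$ and $c_1=c_2$ it is the {\bf graph setting}, with loops allowed. A list of $k$ distinct colors gives $k$-partite hypergraphs.

A {\bf test hypergraph} has at least one edge, no isolated vertex, and no edge with a repeated vertex. The test hypergraph on $k$ vertices is denoted by $P$. If a probability measure $\rho_c$ is given for each color, then $\rho^H$ denotes their product over the vertices of $H$. Let $U_c$ be the uniform measure on $V_c(G)$. Then $t(H,G)=U^H(\Hom(H,G))$. When $0<t(P,G)<1$ the number $h(H,G)$ is defined and lies in $[1,\infty]$.

We call $G$ {\bf edge-transitive} if it has no isolated vertex and its automorphism group is transitive on $E(G)$. Such a group is also transitive on each color class, and (\ref{glue}) follows. In the graph setting the definition means transitivity on directed edges.

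\begin{definition}
The space $\cT$ is the closure, under pointwise convergence in $[1,\infty]$, of the parameters $h(-,G)$ of edge-transitive hypergraphs with $0<t(P,G)<1$.
\end{definition}

Since there are countably many test hypergraphs, $\cT$ is compact and metrizable. A parameter lies in $\cT$ as soon as it can be approximated by elements of $\cT$ on every finite list. In the bipartite setting $\cT$ is the compact convex set $\cL^*$ \cite[Theorem 2]{Sz}. (There, complete graphs are assigned the parameter $H\mapsto|E(H)|$. This makes no difference, since that parameter lies in $\cT$ by Theorem \ref{thm-rand}.)

\section{Entropy maximization and transitive limits}

By a {\bf joint distribution} we mean a tuple $X=(X_1,\dots,X_k)$ with $\Sigma$-invariant law, where $X_i$ takes values in a standard Borel space $A_{c_i}$. Let $\pi_c$ be the law of a coordinate of color $c$. We write $\HH$ for entropy and $D$ for relative entropy.

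\begin{definition}
Let $Q(H,X)$ be the set of probability measures on $\prod_{v\in V(H)}A_{c(v)}$ whose marginal on every edge of $H$ is the law of $X$. Put
$$d^*(H,X)=\inf_{\mu\in Q(H,X)}D(\mu\,\|\,\pi^H),$$
with $\inf\emptyset=\infty$. The number $I(X)=d^*(P,X)$ is the mutual information of $X$. If $0<I(X)<\infty$, put $h^*(H,X)=d^*(H,X)/I(X)$.
\end{definition}

The function $d^*$ is additive over disjoint unions. For finite alphabets it equals $\sum_cv_c(H)\HH(\pi_c)-m(H,X)$, where $m(H,X)$ is the maximal entropy in $Q(H,X)$. In that case every $\mu\in Q(H,X)$ and all reference measures $\rho_c$ satisfy
\begin{equation}\label{chain}
D(\mu\,\|\,\rho^H)=D(\mu\,\|\,\pi^H)+\sum_cv_c(H)D(\pi_c\,\|\,\rho_c).
\end{equation}
If $X$ is supported on $E(G)$, then such a $\mu$ is supported on $\Hom(H,G)$, so $D(\mu\|U^H)\ge d(H,G)$. Hence
\begin{equation}\label{dom}
d(H,G)\le d^*(H,X)+\sum_cv_c(H)D(\pi_c\,\|\,U_c).
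\end{equation}

The next lemma is the construction of \cite{Sz}. The same use of the symmetric group appears in the work of Chan and Yeung \cite{CY}.

\begin{lemma}\label{lem-types}
If $X$ is finite with rational probabilities, then there are edge-transitive hypergraphs $G_n$ with $d(H,G_n)/n!\to d^*(H,X)$ for every test hypergraph $H$.
\end{lemma}

\begin{proof}
Let $N=n!$ be large. The type of a word is the empirical distribution of its letters. Let $V_c(G_n)$ be the set of words in $A_c^N$ of type $\pi_c$. A $k$-tuple of words is an edge if its type, read column by column, is the law of $X$. The group $S_N$ is transitive on the edges and on each color class.

An assignment of words to $V(H)$ is a homomorphism exactly when its type lies in $Q(H,X)$. There are polynomially many types, and a type $\mu$ is shared by $\exp(N\HH(\mu)+O(\log N))$ words. The set $Q(H,X)$ is a rational polytope, possibly empty. Its rational points are dense, and each of them is a type for large $n$. Thus $\frac1N\log|\Hom(H,G_n)|\to m(H,X)$, and similarly $\frac1N\log v_c(G_n)\to\HH(\pi_c)$.
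\end{proof}

In general an arbitrarily small change of $X$ can make $Q(H,X)$ empty. Rational approximations therefore have to be chosen with some care.

\begin{lemma}\label{lem-rat}
For every finite $X$ and every finite list of test hypergraphs there are rational distributions $X^j$ with $d^*(H,X^j)\to d^*(H,X)$ for all $H$ in the list.
\end{lemma}

\begin{proof}
We may assume that the list contains $P$. Let $H_0$ be the disjoint union of the members with $Q(H,X)\neq\emptyset$, and let $\mu$ be the product of their entropy maximizers. The measures on $\prod_{v\in V(H_0)}A_{c(v)}$ whose edge marginals are all equal to each other form a rational polytope. Choose rational points $\mu^j\to\mu$ in it, and let $X^j$ have the common edge marginal of $\mu^j$ as its law. Then $X^j\to X$, and $\limsup d^*(H,X^j)\le d^*(H,X)$ for every $H$ in the list. Conversely, any limit point of measures in $Q(H,X^j)$ lies in $Q(H,X)$. This gives $\liminf d^*(H,X^j)\ge d^*(H,X)$, also when the right side is infinite.
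\end{proof}

\begin{lemma}\label{lem-quant}
For every joint distribution $X$ there are finite distributions $X^j$ with $d^*(H,X^j)\to d^*(H,X)$ for all $H$.
\end{lemma}

\begin{proof}
For each color take a refining sequence of finite partitions of $A_c$ that generates the Borel sets, and let $X^j$ record the cells of $X$ in the $j$-th partitions. Taking images does not increase relative entropy, so $d^*(H,X^j)$ increases to some $M\le d^*(H,X)$.

Suppose $M<\infty$, and let $\mu^j$ be the optimal measure for $X^j$. Along a subsequence, the images of $\mu^j$ at level $i$ converge for every $i$. The limits $\bar\mu^i\in Q(H,X^i)$ are consistent and have relative entropy at most $M$. Their densities $f_i$ form a martingale with respect to $\pi^H$, with $\int f_i\log f_i\,d\pi^H\le M$. The martingale is therefore uniformly integrable and converges in $L^1$ to a density $f$. We have $f\pi^H\in Q(H,X)$, and $\int f\log f\,d\pi^H\le M$ by Fatou's lemma. So $d^*(H,X)\le M$.
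\end{proof}

\begin{theorem}\label{thm-range}
Let $X$ be a joint distribution with $0<I(X)<\infty$. Then there are edge-transitive hypergraphs $G_n$ such that $h(H,G_n)\to h^*(H,X)$ for every test hypergraph $H$.
\end{theorem}

\begin{proof}
We have to show that $h^*(-,X)\in\cT$. This holds for rational $X$ by Lemma \ref{lem-types}. Since $\cT$ is closed, it then holds for finite $X$ by Lemma \ref{lem-rat}, and for all $X$ by Lemma \ref{lem-quant}.
\end{proof}

\section{Approximate marginal constraints}

Let $G$ be a hypergraph, let $\nu$ be the uniform measure on $E(G)$, and let $\nu_c$ be its vertex marginals. To apply Theorem \ref{thm-range} we need a random homomorphism in which all edges have exactly the same law. The next lemma repairs one in which the laws are only close to $\nu$. Continuity of entropy is of no use here, since its modulus depends on the size of $G$. Instead we add a dummy letter to the alphabet and correct the marginals one face at a time.

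\begin{lemma}\label{lem-bal}
For every test hypergraph $H$ there is a constant $C$ with the following property. Let $L=d(P,G)<\infty$, $0<\epsilon<1/C$ and $K\ge1$. Let $\mu$ be the uniform measure on a non-empty set $S\subseteq\Hom(H,G)$. Suppose that for every edge $e$ of $H$ and every color $c$
$$\|\mu_e-\nu\|_1\le\epsilon,\qquad \nu_c\{x:\nu_c(x)>KU_c(x)\}\le\epsilon,$$
where $\mu_e$ is the marginal of $\mu$ on $e$. Then there is a finite joint distribution $X$ such that
\begin{equation}\label{up}
d^*(H,X)\le-\log U^H(S)+C(\epsilon L+1),
\end{equation}
and such that every test hypergraph $J$ with $C|E(J)|\epsilon<1$ satisfies
\begin{equation}\label{low}
d^*(J,X)\ge(1-C|E(J)|\epsilon)\,d(J,G)-C|V(J)|(1+\log K).
\end{equation}
\end{lemma}

\begin{proof}
All implied constants depend only on $H$. Call a vertex $x$ of color $c$ heavy if $\nu_c(x)>KU_c(x)$, and let $\bar\nu$ be the restriction of $\nu$ to the edges without heavy vertices. Remove from $\mu$ every homomorphism that uses a heavy vertex, or that maps some edge $e$ to a tuple $y$ with $\mu_e(y)>2\nu(y)$. The removed mass is $O(\epsilon)$. The remaining measure $\mu^0$ satisfies $\mu^0_e\le2\bar\nu$ and $\|\mu^0_e-\nu\|_1=O(\epsilon)$.

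Add a new letter $*$ to each color class of $G$. A face is a non-empty set of vertices contained in an edge of $H$. For a finite measure $\lambda$ on $\prod_{v\in V(H)}(V_{c(v)}(G)\cup\{*\})$ and a face $\sigma$, let $\lambda_\sigma$ be the marginal of $\lambda$ on $\sigma$, restricted to the tuples without $*$. Let $\nu_\sigma$ and $\bar\nu_\sigma$ be the corresponding marginals of $\nu$ and $\bar\nu$. By $\Sigma$-invariance these are well defined and are preserved by color-preserving bijections between faces.

Start with $\lambda=\mu^0$ and perform the following round for $j=k,k-1,\dots,1$. For each face $\sigma$ of size $j$, let $\tau_\sigma$ be the pointwise maximum of the measures $\lambda_{\sigma'}$, transported to $\sigma$ by all color-preserving bijections from faces $\sigma'$ onto $\sigma$. Then add to $\lambda$, for each such $\sigma$, the {\it filler} $\tau_\sigma-\lambda_\sigma$, extended by $*$ outside $\sigma$. This filler changes $\lambda_{\sigma'}$ only when $\sigma'\subseteq\sigma$. So after the round $\lambda_\sigma=\tau_\sigma$ for all faces of size $j$, and later rounds do not disturb these equalities.

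By induction on the rounds, all faces satisfy
\begin{equation}\label{inv}
\lambda_\sigma\le O(1)\,\bar\nu_\sigma,\qquad\|\lambda_\sigma-\nu_\sigma\|_1=O(\epsilon).
\end{equation}
Indeed, both bounds pass to the maximum of boundedly many measures. Thus the filler of $\sigma$ has mass $O(\epsilon)$ and is at most $O(1)\bar\nu_\sigma$, and adding it preserves (\ref{inv}).

At the end, the measures $\lambda_\sigma$ are preserved by all color-preserving bijections between faces. By inclusion--exclusion they determine, together with the total mass, the full marginal of $\lambda$ on each edge. Hence all edges have the same marginal. The total mass is $T=1+O(\epsilon)$. Let $X$ be the distribution for which $\lambda/T\in Q(H,X)$.

To prove (\ref{up}), put $\rho_c=\frac12(U_c+\delta_*)$. By (\ref{chain}) we have $d^*(H,X)\le D(\lambda/T\,\|\,\rho^H)$. We apply convexity to the decomposition of $\lambda$ into $\mu^0$ and the fillers. A summand of mass $a$ that is bounded by $B\rho^H$ contributes at most $(a/T)\log B+O(1)$. For $\mu^0$ we have $a/T\le1$ and $B=O(1)/U^H(S)$. For a filler we have $a=O(\epsilon)$ and $B=O(e^L)$, because $\nu=e^LU^P$ on $E(G)$. This gives (\ref{up}).

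By (\ref{inv}), the tuple $X$ lies in $E(G)$ with probability $1-O(\epsilon)$, and its marginals satisfy $\pi_c\le O(K)\,U_c$ on $V_c(G)$. Let $\mu'\in Q(J,X)$ and $A=\Hom(J,G)$. Then
$$\mu'(A)\ge1-O(|E(J)|\epsilon),\qquad\pi^J(A)\le O(K)^{|V(J)|}\,t(J,G).$$
Now (\ref{low}) follows from the inequality $D(\mu'\|\pi^J)\ge-\mu'(A)\log\pi^J(A)-\log2$.
\end{proof}

We call a sequence $G_n$ {\bf sparse} if the numbers $L_n=d(P,G_n)$ are finite and tend to infinity.

\begin{theorem}\label{thm-stable}
Let $G_n$ be a sparse sequence with $h(H,G_n)\to W(H)\in[1,\infty]$ for every test hypergraph $H$. Assume the following.
\begin{enumerate}
\item $W(P\cup_vP)=2$ for every vertex $v$ of $P$.
\item If $W(H)<\infty$, then there are sets $S_n\subseteq\Hom(H,G_n)$ with $|S_n|\ge e^{-o(L_n)}|\Hom(H,G_n)|$ such that a uniform element of $S_n$ maps each edge of $H$ to an edge whose law is within $o(1)$ of uniform in total variation.
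\end{enumerate}
Then $W\in\cT$.
\end{theorem}

\begin{proof}
Fix a finite list that contains $P$, and let $H$ be the disjoint union of the members on which $W$ is finite. Choose $\epsilon_n\to0$ so slowly that the sets $S_n$ for $H$ satisfy the first hypothesis of Lemma \ref{lem-bal} and $\log(1/\epsilon_n)=o(L_n)$. If $v$ has color $c$, then
$$\sum_x\frac{\nu_c(x)^2}{U_c(x)}=\frac{t(P\cup_vP,G_n)}{t(P,G_n)^2}=e^{o(L_n)}.$$
By Markov's inequality the second hypothesis holds with some $K_n=e^{o(L_n)}$.

Let $X^n$ be the distribution given by the lemma. By (\ref{low}), $\liminf d^*(J,X^n)/L_n\ge W(J)$ for every $J$. By (\ref{up}), $\limsup d^*(H,X^n)/L_n\le W(H)$. Both $d^*$ and $W$ are additive over disjoint unions, so $d^*(J,X^n)/L_n\to W(J)$ for every $J$ in the list. In particular $I(X^n)/L_n\to1$, and $h^*(J,X^n)\to W(J)$ on the list. Theorem \ref{thm-range} completes the proof.
\end{proof}

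In the next statement $H\cup_eH$ consists of two copies of $H$ glued along their copies of $e$.

\begin{theorem}\label{thm-char}
A parameter $W$ lies in $\cT$ if and only if it is the limit of a sparse sequence $G_n$ with
$$\frac{t(P\cup_vP,G_n)}{t(P,G_n)^2}\to1,\qquad\frac{t(H\cup_eH,G_n)\,t(P,G_n)}{t(H,G_n)^2}\to1$$
for every vertex $v$ of $P$, every $H$ with $W(H)<\infty$ and every edge $e$ of $H$.
\end{theorem}

\begin{proof}
Tensor powers preserve edge-transitivity and the parameter $h$. So every $W\in\cT$ is the limit of a sparse edge-transitive sequence, and such a sequence satisfies (\ref{glue}) exactly.

Conversely, let $\mu$ be uniform on $\Hom(H,G_n)$. The second ratio equals $\sum_y\mu_e(y)^2/\nu(y)$, which is at least $1+\|\mu_e-\nu\|_1^2$ by Cauchy--Schwarz. So Theorem \ref{thm-stable} applies with $S_n=\Hom(H,G_n)$.
\end{proof}

\section{Weakly norming graphs}

In this section and the next two we work in the bipartite setting, with colors $1$ and $2$. The equations (\ref{linglue}) say only that the ratios in Theorem \ref{thm-char} are $e^{o(L_n)}$. The edge marginals may then be nearly disjointly supported, and Lemma \ref{lem-bal} does not apply. For one class of test graphs H\"older's inequality closes this gap.

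For non-negative functions $w_e$ on a finite set $V_1\times V_2$, put $Z_F((w_e))=\sum_\phi\prod_{e\in E(F)}w_e(\phi(e))$, where $\phi$ runs through all color-preserving maps. Write $Z_F(w)$ when all $w_e$ equal $w$. A test graph $F$ with $\ell$ edges is {\bf weakly norming} if
\begin{equation}\label{holder}
Z_F((w_e))\le\prod_{e\in E(F)}Z_F(w_e)^{1/\ell}
\end{equation}
always holds. Even cycles, complete bipartite graphs and hypercubes are examples \cite{Ha}; see \cite{CL} for many more. The first step of the next proof is a form of Sidorenko's observation \cite{Sid} that such graphs are edge-transitive.

\begin{lemma}\label{lem-norm}
Let $F$ be weakly norming with $\ell$ edges, and let $G$ have an edge. Under the uniform measure on $\Hom(F,G)$ all edges of $F$ have the same law $\mu_F$. If $X$ has law $\xi$ supported on $E(G)$, then
$$m(F,X)\ge\log|\Hom(F,G)|-\ell\,D(\xi\,\|\,\mu_F).$$
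\end{lemma}

\begin{proof}
For $\lambda\in\mathbb R^{E(G)}$ let $w=e^\lambda$ on $E(G)$ and $w=0$ elsewhere. Let $\mu^\lambda$ be the probability measure on $\Hom(F,G)$ proportional to $\prod_ew(\phi(e))$. Apply (\ref{holder}) with $we^{\tau g}$ on one edge $e$ and $w$ on the others, where $g$ is any function. Equality holds at $\tau=0$, so the two sides have the same derivative there. This says that the $\mu^\lambda_e$-mean of $g$ is the average of the $\mu^\lambda_f$-means over all edges $f$. Hence $\mu^\lambda$ has the same marginal on every edge.

Let $M=|\Hom(F,G)|$. Apply (\ref{holder}) with $w$ on one edge and $1_{E(G)}$ on the others. We get $M\,\EE_{\mu_F}w\le Z_F(w)^{1/\ell}M^{1-1/\ell}$. Jensen's inequality gives $\log\EE_{\mu_F}w\ge\EE_\xi\lambda-D(\xi\|\mu_F)$. Therefore
$$\Phi(\lambda):=\log Z_F(w)-\ell\,\EE_\xi\lambda\ \ge\ B:=\log M-\ell D(\xi\|\mu_F).$$
Here $B$ is finite, because $F$ maps onto every single edge of $G$.

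Let $\lambda_j$ minimize $\Phi(\lambda)+\|\lambda\|_2^2/j$. Then $\|\lambda_j\|_2^2/j\le\Phi(0)-B$, and so
$$\ell(\mu^{\lambda_j}_e-\xi)=\nabla\Phi(\lambda_j)=-2\lambda_j/j\to0.$$
Moreover $\HH(\mu^{\lambda_j})=\Phi(\lambda_j)-\langle\lambda_j,\nabla\Phi(\lambda_j)\rangle\ge B$. Any limit point of the measures $\mu^{\lambda_j}$ lies in $Q(F,X)$ and has entropy at least $B$.
\end{proof}

\begin{theorem}\label{thm-norm}
Let $W\in\cL$ satisfy (\ref{linglue}), and let $F_0$ be any edge-transitive test graph. Then there is $W^*\in\cL^*$ such that $W^*(H)\ge W(H)$ for every $H$, with equality for $F_0$ and for every weakly norming graph.
\end{theorem}

\begin{proof}
By compactness it is enough to obtain equality on $F_0$ and on a finite list $F_1,\dots,F_r$ of weakly norming graphs. Let $G_n\to W$, with $L_n>0$. We drop the index $n$ from the notation.

Let $\eta$ be uniform on $\Hom(F_0,G)$. Its edge marginals are equal; call them $\mu_{F_0}$. Put $f_i=\mu_{F_i}/\nu$ for $0\le i\le r$. Given integers $a_{e,i}\ge0$, let $J$ be obtained by gluing $a_{e,i}$ copies of $F_i$ to each edge $e$ of $F_0$. By (\ref{linglue}),
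\begin{equation}\label{mom}
\EE_\eta\prod_{e,i}f_i(\phi(e))^{a_{e,i}}=\frac{t(J,G)}{t(F_0,G)}\prod_{e,i}\Bigl(\frac{t(P,G)}{t(F_i,G)}\Bigr)^{a_{e,i}}=e^{o(L)}.
\end{equation}
Define the probability measure $\tilde\eta=Z^{-1}\eta\prod_e\prod_{i\ge1}f_i(\phi(e))$. By (\ref{mom}), $\log Z=o(L)$. This measure is invariant under the automorphisms of $F_0$, so all its edge marginals equal some $\xi$. Let $X$ have law $\xi$.

Put $x_i=\EE_\xi\log f_i$. By Jensen's inequality and (\ref{mom}), $x_i\le\log\EE_\xi f_i=o(L)$ for $0\le i\le r$. On the other hand
$$0\le D(\tilde\eta\,\|\,\eta)=|E(F_0)|\sum_{i\ge1}x_i-\log Z.$$
Hence $x_i=o(L)$ for $i\ge1$, and $D(\tilde\eta\|\eta)=o(L)$. It follows that
$$D(\xi\|\nu)=D(\xi\|\mu_{F_0})+x_0\le D(\tilde\eta\|\eta)+x_0\le o(L).$$
So $D(\xi\|\mu_{F_i})=D(\xi\|\nu)-x_i=o(L)$ for $i\ge1$. Using $\tilde\eta$ for $i=0$ and Lemma \ref{lem-norm} for $i\ge1$, we obtain
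\begin{equation}\label{mlow}
m(F_i,X)\ge\log|\Hom(F_i,G)|-o(L).
\end{equation}

Next we check that the vertex marginals of $X$ have nearly full entropy. Let $J$ be the path with two edges whose center has color $c$. Two copies of $X$ that are conditionally independent given $X_c$ form a random homomorphism of $J$. Since $W(J)=2$,
$$2\HH(X)-\HH(\pi_c)\le\log|\Hom(J,G)|=2\log|E(G)|-\log v_c(G)+o(L).$$
As $\HH(X)=\log|E(G)|-o(L)$, this gives $D(\pi_c\|U_c)=o(L)$.

Consequently $I(X)=L+o(L)$, and (\ref{dom}) gives $d^*(H,X)\ge d(H,G)-o(L)$ for every $H$. By (\ref{mlow}) the reverse inequality holds for $F_0,\dots,F_r$. Any limit point of the parameters $h^*(-,X)$ is therefore a suitable $W^*$.
\end{proof}

Since $W$ and $W^*$ both satisfy (\ref{linglue}), they also agree on every graph that is built from $F_0$ and weakly norming graphs by gluing.

\section{Linear equations}

Call a bipartite graph {\bf prime} if it is connected, has at least three vertices, and stays connected after deleting any one vertex or both ends of any one edge. A test graph that is neither prime nor $P$ is a disjoint union or a gluing of two smaller test graphs. So the equations (\ref{linglue}), additivity over disjoint unions and $W(P)=1$ express every coordinate of $W\in\cL^*$ through prime coordinates. We show that no relation remains. This is an analogue for $\cL^*$ of the theorem of Erd\H os, Lov\'asz and Spencer \cite{ELS} that densities of connected graphs are independent. The proof is a low density expansion of the maximal entropy, of the kind used in the theory of classical fluids \cite{MH}.

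We extend $d^*$ to all bipartite graphs by ignoring isolated vertices, with value $0$ on graphs without edges. Put
$$\kappa(J,X)=\sum_{S\subseteq V(J)}(-1)^{|V(J)\setminus S|}\,d^*(J[S],X).$$
Then $d^*(J,X)=\sum_S\kappa(J[S],X)$ by M\"obius inversion.

\begin{lemma}\label{lem-kappa}
If $J$ is neither prime nor $P$, then $\kappa(J,X)=0$ for every finite $X$.
\end{lemma}

\begin{proof}
This is clear if $J$ has no edge. Otherwise $V(J)=A\cup B$ for proper subsets $A,B$ such that every edge lies in $A$ or in $B$, and $A\cap B$ is empty, a vertex or an edge. Theorem \ref{thm-range} and (\ref{linglue}) give
$$d^*(J[S],X)=d^*(J[S\cap A],X)+d^*(J[S\cap B],X)-d^*(J[S\cap A\cap B],X).$$
(If $I(X)=0$, all terms vanish.) Each term on the right ignores some vertex of $J$, so its alternating sum over $S$ is zero.
\end{proof}

Now fix a graph $H$ that is prime or equal to $P$. We define a distribution $X_{\theta,s}$ on the alphabets $V_c(H)\cup\{0\}$. The parameters are small numbers $\theta_u\ge0$ for $u\in V(H)$ and $s_e$ for $e\in E(H)$, and we put $s_{uv}=0$ for non-edges. The letter $u$ has marginal probability $\theta_u$, and the pair $(u,v)\in V_1(H)\times V_2(H)$ has probability $\theta_u\theta_v(1+s_{uv})$. This determines the probabilities that involve $0$.

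\begin{lemma}\label{lem-exp}
For every $J$, the function $\kappa(J,X_{\theta,s})$ is a convergent power series near the origin, and all its terms have degree at least $|V(J)|$ in $\theta$. Suppose that $H$ is prime and $|V(J)|=|V(H)|$, and let $\mathbf m=\prod_u\theta_u\prod_es_e$. The coefficient of $\mathbf m$ is zero if $H$ does not embed into $J$, and it is $-|\mathrm{Aut}(H)|$ if $J=H$.
\end{lemma}

\begin{proof}
We let the probabilities depend on the vertex of $J$. A {\it particle} is a pair $p=(a,u)$, where $a\in V(J)$ and $u\in V(H)$ have the same color. It gets its own variable $\theta_p$. An assignment of letters to $V(J)$ is a set $x$ of particles at distinct vertices. For $p=(a,u)$ and $q=(b,v)$ write $p\sim q$ if $ab\in E(J)$, and put $s_{pq}=s_{uv}$. Let $D_J(\theta,s)$ be the least mutual information of a random assignment with
$$\mathbb P(p\in x)=\theta_p,\qquad\mathbb P(p,q\in x)=\theta_p\theta_q(1+s_{pq})\quad(p\sim q).$$

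We look for a solution proportional to the weights
$$\prod_{p\in x}\theta_pe^{\zeta_p}\prod_{p\sim q,\ p,q\in x}(1+s_{pq})e^{\omega_{pq}},$$
whose sum we denote by $Z$. Divide each constraint by its right side. The resulting equations for $\zeta,\omega$ are analytic, and at $\theta=0$ they read $e^{\zeta_p}=1$ and $e^{\zeta_p+\zeta_q+\omega_{pq}}=1$. By the implicit function theorem they have a unique analytic solution near the origin, and it vanishes at $\theta=0$. The logarithm of this measure is an affine combination of the constrained indicator functions, so the measure maximizes entropy. Thus $D_J$ is obtained by substituting the solution into
\begin{multline*}
\Psi=-\sum_a(1-\theta_a)\log(1-\theta_a)+\sum_p\theta_p\zeta_p\\
+\sum_{p\sim q}\theta_p\theta_q(1+s_{pq})\bigl(\log(1+s_{pq})+\omega_{pq}\bigr)-\log Z,
\end{multline*}
where $\theta_a=\sum_u\theta_{(a,u)}$. In particular $D_J$ is analytic.

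Setting the variables $\theta_p$ at vertices outside $S$ to zero turns $D_J$ into $D_{J[S]}$. So $\kappa(J,X_{\theta,s})$ is obtained from $D_J$ by keeping the monomials that contain a $\theta$-variable at every vertex of $J$, and then putting $\theta_{(a,u)}=\theta_u$. This proves the first claim.

Let $|V(J)|=|V(H)|$. The coefficient of $\mathbf m$ is then a sum over the color-preserving bijections $\sigma:V(H)\to V(J)$. The term of $\sigma$ is computed in the system that has only the particles $(\sigma(u),u)$. That system involves $s_{uv}$ only if $\sigma(u)\sigma(v)\in E(J)$, so only embeddings contribute. It remains to show that, for $J=H$ with one particle $u$ at each vertex $u$, the coefficient of $\mathbf m$ in $D_H$ is $-1$.

Call $R=\{u\}$ the root of $\zeta_u$, and $R=\{u,v\}$ the root of $\omega_{uv}$. Consider a monomial of one of these series, and let $S$ be the set of indices of its $\theta$-variables. Then $S\neq\emptyset$, and the monomial contains only variables $s_e$ with $e\subseteq S\cup R$. Indeed, when $\theta$ vanishes outside $S\cup R$, the equations indexed inside $S\cup R$ form a closed system that involves no other $s_e$.

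Expand $\Psi$ with $\theta,s,\zeta,\omega$ as independent variables. In each monomial, all indices of $s,\zeta,\omega$ lie in the set $T$ of indices of its $\theta$-variables. Suppose such a monomial has $l$ factors $\zeta$ or $\omega$, with roots $R_1,\dots,R_l$, and contributes to $\mathbf m$ after substitution. Then $T$ and the sets $S_1,\dots,S_l$ of the substituted monomials partition $V(H)$. Every edge of $H$ lies in $T$ or in some $S_i\cup R_i$.

If $l\ge1$, then no edge joins $S_1$ to a vertex outside $S_1\cup R_1$. Since $H$ is prime, $S_1=V(H)\setminus R_1$. So $l=1$ and $T=R_1$, and the monomial is $\theta_u\zeta_u$ or $\theta_u\theta_vs_{uv}^j\omega_{uv}$. These monomials do not occur in $\Psi$: their contributions to $\log Z$ are $\theta_u\zeta_u$ and $\theta_u\theta_v(1+s_{uv})\omega_{uv}$, and they cancel against the explicit sums.

Hence we may put $\zeta=\omega=0$. As $H$ has at least three vertices, only $-\log Z$ contributes, where now
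$$Z=\sum_{S\subseteq V(H)}\prod_{u\in S}\theta_u\prod_{e\subseteq S}(1+s_e).$$
Since $H$ is connected, $\mathbf m$ does not occur in $(Z-1)^j$ for $j\ge2$. Its coefficient in $Z-1$ is $1$.
\end{proof}

\begin{theorem}\label{thm-lin}
If $H_1,\dots,H_r$ are non-isomorphic prime graphs, then the projection of $\cL^*$ to these coordinates has non-empty interior in $\mathbb R^r$. Consequently, every affine equation in finitely many coordinates that holds on $\cL^*$ follows from (\ref{linglue}), additivity over disjoint unions and $W(P)=1$.
\end{theorem}

\begin{proof}
The projection is convex. If its interior is empty, then there is a relation
$$a_0\,d^*(P,X)+\sum_{j}a_j\,d^*(H_j,X)=0,$$
valid for all finite $X$, in which $a_1,\dots,a_r$ are not all zero. By Lemma \ref{lem-kappa} it can be rewritten as $\sum_Jb_J\kappa(J,X)=0$, where $J$ runs through $P$ and finitely many non-isomorphic prime graphs. If $H_j$ has the most vertices among the graphs with $a_j\neq0$, then $b_{H_j}=a_j$. So the new relation is non-trivial.

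Choose $H$ with $b_H\ne0$ that has as few vertices as possible and, subject to this, as many edges as possible. Substitute $X_{\theta,s}$ and use Lemma \ref{lem-exp}. If $H=P$, the part of degree two in $\theta$ is $b_P\,\theta_u\theta_v((1+s)\log(1+s)-s)$. If $H$ is prime, the coefficient of $\mathbf m$ is $-b_H|\mathrm{Aut}(H)|$. In both cases the relation fails.
\end{proof}

\section{Quasi-randomness}

Let $0<\beta<1$, $0<\alpha<1$, $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$. The random bipartite graph $G_n=G(n,\beta,\alpha)$ has classes of sizes $\lceil n^{\alpha_c}\rceil$ and independent edges of probability $n^{\beta-1}$. Put
$$\delta(J)=\alpha_1v_1(J)+\alpha_2v_2(J)-(1-\beta)|E(J)|,$$
so that $\delta(P)=\beta$. By \cite[Theorem 3]{Sz}, the ratio $\log|\Hom(H,G_n)|/\log n$ converges in probability to the maximum of $\delta(H')$ over the homomorphic images $H'$ of $H$. The resulting log-limit is denoted by $R(\beta,\alpha)$. For fixed $H$ its value is $|E(H)|$ when $\beta$ is close to $1$, and $R(1,\alpha)$ is defined as $H\mapsto|E(H)|$.

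The main theorem of \cite{BFHL} shows that $R(3/4,1/2)$ is a limit of edge-transitive graphs. Theorem \ref{thm-stable} decides this question for all parameters.

\begin{theorem}\label{thm-rand}
The parameter $R(\beta,\alpha)$ is a limit of edge-transitive graphs if and only if $\beta\ge\max(\alpha,1-\alpha)$.
\end{theorem}

\begin{proof}
Since $\cT$ is closed, we may assume $\beta<1$. On the path with two edges whose center has color $c$, the value of $R(\beta,\alpha)$ is $\min\{2,\,1+(1-\alpha_c)/(1-\beta)\}$. This equals $2$ exactly when $\beta\ge\alpha_c$. So the condition is necessary by (\ref{linglue}), and it implies the first hypothesis of Theorem \ref{thm-stable}. We verify the second one by the second moment method \cite{Bol}.

Among the homomorphic images of $H$ that maximize $\delta$, let $H'$ have the fewest vertices. We claim that $\delta(J)>\beta$ for every subgraph $J\subseteq H'$ with an edge and at least three vertices. As in \cite[Section 8]{Sz}, contract each color class of $J$ to a point. This gives an image $H''$ with fewer vertices and with $\delta(H'')\ge\delta(H')-\delta(J)+\beta$. Since $\delta(H'')<\delta(H')$, the claim follows.

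Fix an edge $e$ of $H'$. For $(x,y)\in V_1(G_n)\times V_2(G_n)$, let $Y_{xy}$ count the injective homomorphisms of $H'-e$ that send the ends of $e$ to $x$ and $y$. Its mean $M$ is of order $n^{\delta(H')-\beta}$. Classifying pairs of such maps by their overlap gives
$$\operatorname{Var}(Y_{xy})=O\Bigl(M^2\sum_Jn^{\beta-\delta(J)}\Bigr)=o(M^2),$$
where $J$ runs through the subgraphs of $H'$ that contain $e$ and at least one more edge. The variable $Y_{xy}$ is independent of the event $xy\in E(G_n)$, and $|E(G_n)|$ is concentrated around its mean. Hence, in probability,
$$\frac1{M|E(G_n)|}\sum_{xy\in E(G_n)}|Y_{xy}-M|\to0.$$

Thus $H'$ has $n^{\delta(H')+o(1)}$ injective homomorphisms into $G_n$, and a uniformly random one maps each edge to an almost uniform edge. Composing them with a fixed surjection $H\to H'$ gives the required set $S_n$. Countably many quantities converge in probability here, so they all converge almost surely along a subsequence. We apply Theorem \ref{thm-stable} to one such realization.
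\end{proof}

\section{Applications}

We return to an arbitrary list of colors. For test hypergraphs $H$ and $F$ let
$$C(H,F)=\sup\{d(H,G)/d(F,G):0<t(F,G)<1\}.$$
This is the least $C$ such that $t(H,G)\ge t(F,G)^C$ holds for all $G$. For graphs it is, up to the choice of normalization, the density domination exponent studied by Stoner \cite{St}, following Kopparty and Rossman \cite{KR}. Let $C_{\rm tr}(H,F)$ be the same supremum over edge-transitive $G$.

\begin{theorem}\label{thm-dom}
If $F$ is edge-transitive, then for every $H$
$$C(H,F)=\max\Bigl\{C_{\rm tr}(H,F),\ \max_c\frac{v_c(H)}{v_c(F)}\Bigr\}.$$
\end{theorem}

\begin{proof}
The ratio $v_c(H)/v_c(F)$ is attained by adding isolated vertices of color $c$ to a hypergraph in which all tuples are edges. So the right side, which we call $B$, is at most $C(H,F)$. For the converse we may assume $B<\infty$.

Let $0<t(F,G)<1$. The uniform measure on $\Hom(F,G)$ has the same marginal on every edge of $F$, so it lies in $Q(F,X)$ for some $X$. Put $a_c=D(\pi_c\|U_c)$. By (\ref{chain}) and (\ref{dom}),
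$$d(F,G)\ge d^*(F,X)+\sum_cv_c(F)a_c,\qquad d(H,G)\le d^*(H,X)+\sum_cv_c(H)a_c.$$
If $I(X)>0$, then Theorem \ref{thm-range} gives $d^*(H,X)\le B\,d^*(F,X)$. If $I(X)=0$, both sides of this inequality vanish. Hence $d(H,G)\le B\,d(F,G)$.
\end{proof}

In the graph setting the theorem applies, for example, when $F$ is a clique or an odd cycle. For $F=P$ it extends \cite[Theorem 4]{Sz} to the partite form of the Sidorenko exponent of hypergraphs; see \cite{Lee} for recent work on such exponents.

\begin{corollary}
For every $k$-partite test hypergraph $H$, the supremum of $h(H,G)$ over all $k$-partite $G$ equals the supremum over edge-transitive $G$.
\end{corollary}

\begin{proof}
Fix colors $c\ne c'$. Let $G$ be a perfect matching with two edges between these two classes, with a single vertex in every other class. Then $G$ is edge-transitive. We have $h(H,G)=v_c(H)+v_{c'}(H)-b$, where $b$ is the number of components of the graph that the edges of $H$ induce on the two classes. Since $b\le v_{c'}(H)$, we get $C_{\rm tr}(H,P)\ge v_c(H)$.
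\end{proof}

\begin{remark}
The hypothesis on $F$ in Theorem \ref{thm-dom} cannot be dropped. In the graph setting, let $F$ be a graph all of whose endomorphisms are automorphisms, and suppose that two directed edges $e,e'$ lie in different orbits. Let $H$ consist of two copies of $F$, with $e$ in the first glued to $e'$ in the second. Then $t(H,F)=0$, so $C(H,F)=\infty$. On the other hand $C_{\rm tr}(H,F)\le2$ by (\ref{glue}).
\end{remark}

\section{Concluding remarks}

Theorem \ref{thm-char} characterizes $\cL^*$ by the gluing equations, but it imposes them on a sequence before normalization. The question of \cite{Sz} imposes them only on the limit, and it remains open. In terms of sequences it reads as follows.

\begin{question}
Does Theorem \ref{thm-char} remain true if the two ratios are only required to be $e^{o(L_n)}$, and the same is required of all the equations (\ref{glue})?
\end{question}

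Our results restrict the form of a counterexample. By Theorem \ref{thm-lin} it could not be separated from $\cL^*$ by a linear equation. By Theorem \ref{thm-norm} it would satisfy every inequality
$$\sum_ia_iW(H_i)\le b_0+\sum_jb_jW(F_j)$$
that is valid on $\cL^*$, provided that the $a_i$ are non-negative and the $F_j$ are built by gluing from weakly norming graphs and one further edge-transitive graph. We do not know the answer even when the ratios are assumed to be bounded.

\end{document}
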